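\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Monge--Amp\`ere Foliations with Liouville Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A continuous foliation by complex hypersurfaces is shown to be holomorphic if
almost every leaf carries no nonconstant bounded holomorphic function. In higher
codimension the same holds for locally Monge--Amp\`ere foliations which either are
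Lipschitz or have uniformly nondegenerate potentials with bounded Laplacian. The
main step is to prove that such a potential always defines a Lipschitz foliation.
The condition on the leaves is optimal, and Lipschitz cannot be replaced by H\"older.
\end{abstract}

\section{Introduction}

Consider a second countable complex manifold $M$ of dimension $n=k+p$, with
$k,p\ge1$. By a {\sl complex foliation} $\F$ of codimension $p$ we mean a
topological foliation of $M$ with an atlas of {\sl flow boxes}
\[
\Phi\colon U\times A\to M,\qquad \Phi(z,a)=(z,h(z,a)),\qquad h(0,a)=a .
\]
Here $(z,w)\in\C^k\times\C^p$ are local holomorphic coordinates, $U\subset\C^k$
and $A\subset\C^p$ are balls about the origin, $\Phi$ is a homeomorphism onto an
open set, and $h$ is holomorphic in $z$. No differentiability in $a$ is required.
The tangent spaces to the leaves are the graphs of the continuous $p\times k$
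matrix $X$ defined by $X\circ\Phi=\partial h/\partial z$. We call $\F$
{\sl Lipschitz} if $X$ is locally Lipschitz, and {\sl holomorphic} if $X$ is
holomorphic.

We say that $\F$ is {\sl locally Monge--Amp\`ere} if near each point there is a
plurisubharmonic function $u$, called a {\sl potential}, such that
$dd^cu=i\partial\bar\partial u$ is annihilated by the continuous vector fields
tangent to $\F$ and its absolutely continuous part has rank $p$ almost everywhere.
This makes sense because the coefficients of $dd^cu$ are measures. It includes the
usual case of the annihilator foliation of a smooth solution of
\begin{equation}\label{MA}
(dd^cu)^{p+1}=0,\qquad (dd^cu)^p\neq0 .
\end{equation}

Kalka and Patrizio (\cite{KP}), developing curvature computations of
Bedford--Burns (\cite{BB}) and Burns (\cite{Bu}), proved that a smooth foliation
with smooth potentials satisfying \eqref{MA} is holomorphic if all its leaves are
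covered by $\C^k$. For smooth foliations with $p=1$ such potentials always exist
(\cite{BK}), while for $p>1$ their existence must be assumed (\cite{DK}). On
surfaces, holomorphicity is also known when the leaves are compact (\cite{DK},
\cite{Wi}); see \cite{Th} for further work on the smooth case.

Here we weaken both the condition on the leaves and the smoothness assumptions.
A connected complex manifold is {\sl Liouville} if its bounded holomorphic
functions are constant. Manifolds covered by $\C^k$ are Liouville. So are all
compact or quasi-projective ones, even when their universal cover is a bounded
domain. A property holds for {\sl almost every leaf} if the union of the other
leaves has measure zero. We prove (Theorems \ref{one} and \ref{final}) that
{\it a complex foliation almost all of whose leaves are Liouville is holomorphic
in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $p=1$;
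\item[\rm(b)] $\F$ is locally Monge--Amp\`ere, with potentials for which $dd^cu$ is
bounded and $|(dd^cu)^p|$ is bounded away from zero;
\item[\rm(c)] $\F$ is Lipschitz and locally Monge--Amp\`ere, with arbitrary potentials.
\end{enumerate}}
\noindent
Every connected manifold which is not Liouville occurs as the common leaf of a
non-holomorphic Monge--Amp\`ere foliation. Moreover, for $p>1$ the result is false
if the lower bound is omitted in (b), or if in (c) the foliation is only H\"older
continuous of every exponent less than $1$.

The curvature computations of \cite{KP} involve five derivatives of $u$, and we
do not use them. We show instead that the linearized holonomy along almost every
leaf defines a holomorphic map from the leaf itself to the Siegel disk. The
derivative of this map is the Bedford--Burns twist tensor, which is therefore
bounded by the Carath\'eodory metric of the leaf. For $p=1$ the map is locally the
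Beltrami coefficient of a holomorphic motion (\cite{MSS}, \cite{BR}), whose
relation with the twist of a smooth foliation can be found in \cite{Th}. For the
role of compatible complex structures in smooth Monge--Amp\`ere fibrations see
\cite{WW}.

Most of the work goes into case (b). It rests on Theorem \ref{regularity}: a
solution of \eqref{MA} with bounded Laplacian, which is uniformly strictly
plurisubharmonic in $p$ of the variables, defines a Lipschitz foliation. The
existence of leaves is part of the conclusion. For $C^3$ solutions this is due to
Bedford and Kalka (\cite{BK}), and for $C^2$ solutions in $\C^2$ it was recently
proved by Yang and You (\cite{YY}). They use the continuity of the Hessian to make
$u$ transversally convex and then take a Legendre transform. In our situation the
real Hessian is not even assumed bounded, and the method is different. One step,
Lemma \ref{frobenius}, is a variant of the theorem of Bianchini and Talamini
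(\cite{BT}, see also \cite{CT}) that bounded $W^{1,2}$ vector fields with bounded
divergence and zero bracket have commuting flows. We have no a priori bound on the
divergence, so we prove the version we need.

Section 2 studies the normal bundle along almost every leaf, and Section 3 settles
codimension $1$. The regularity theorem is proved in Section 4. The last section
contains the general result, an application to geodesics of K\"ahler metrics, and
the examples.

\section{Twist tensor and normal bundle along almost every leaf}

In this section $\F$ is a complex foliation which {\it either is Lipschitz or has
codimension $1$}. We fix a countable atlas of flow boxes and write
$h_z=h(z,\cdot)$. A plaque $\Phi(U\times\{a\})$ is called {\sl regular} if
\begin{equation}\label{P}
h(z,a+v)=h(z,a)+P(z)v+o(|v|)
\end{equation}
locally uniformly in $z\in U$, where $P(z)$ is an invertible $\R$-linear map of
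$\C^p$. In this case $P(0)=I$, each $P(z)v$ is holomorphic in $z$, and $\Phi$ is
differentiable, with invertible differential, at every point of $U\times\{a\}$.

\begin{Lem}\label{plaques}
The maps $h_z$ belong to $W^{1,2}_{\rm loc}$, both $\Phi$ and $\Phi^{-1}$ preserve
null sets, and the plaque $\Phi(U\times\{a\})$ is regular for almost every $a$.
\end{Lem}

\begin{proof}
If $\F$ is Lipschitz, the $h_z$ are locally bi-Lipschitz by Gronwall's inequality.
If $p=1$, they are quasiconformal by the $\lambda$-lemma (\cite{MSS}), applied on
the complex lines through $0\in U$. In both cases the bounds are locally uniform
in $z$. Thus $h_z$ is in $W^{1,2}_{\rm loc}$, is differentiable almost everywhere,
and preserves null sets together with its inverse (see \cite[Chapter 3]{AIM}).
Fubini's theorem gives the claim about $\Phi$.

Put $q_v(z)=(h(z,a+v)-h(z,a))/|v|$. We claim that for almost every $a$ these
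holomorphic maps stay locally bounded as $v\to0$. This is clear in the Lipschitz
case. If $p=1$ and $U'\Subset U$, local quasisymmetry of quasiconformal maps gives
\[
|h_z(a+v)-h_z(a)|^2\le C\,{\rm area}\,h_z(\D(a,|v|))
\]
for $z\in U'$ and small $v$, where $\D(a,r)$ is the disk of center $a$ and radius
$r$. Hence
\[
\int_{U'}|q_v|^2\le C|v|^{-2}\,{\rm vol}\,\Phi\big(U'\times\D(a,|v|)\big).
\]
The right side stays bounded for almost every $a$, by the differentiation theorem
for the Radon measure $E\mapsto{\rm vol}\,\Phi(U'\times E)$. This proves the claim.

For almost every $a$ we also know that $Dh_z(a)$ exists for all $z$ in a fixed
countable dense set. If $v_j\to0$ and $v_j/|v_j|\to e$, then $q_{v_j}$ converges
on that set to $Dh_z(a)e$, and so it converges locally uniformly on $U$. This
gives \eqref{P} with $P(z)$ real linear. Finally $P(z)e\ne0$. This follows from
the bi-Lipschitz bound in the first case, and in the second from Hurwitz's theorem,
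since $q_v$ has no zeros and $P(0)e=e$.
\end{proof}

Let $\N$ be the holomorphic normal bundle of a leaf. Along a plaque we identify
its fibers with the space $\C^p$ of the variables $w$. On a regular plaque the
holomorphic sections $z\mapsto P(z)v$ of $\N$ will be called {\sl parallel}. The
next lemma is a measurable analogue of the fact that generic leaves have no
holonomy (\cite{EMT}).

\begin{Lem}\label{typical}
For almost every leaf $L$, all plaques of $L$ are regular, and every parallel
section over a plaque extends to a section over $L$ which is parallel on each
plaque.
\end{Lem}

\begin{proof}
The changes of flow box are locally of the form $(z,a)\mapsto(z'(z,a),g(a))$, and
countably many local homeomorphisms $g$ describe them all. By Lemma \ref{plaques}
these preserve null sets. So the leaves through a null set of parameters $a$ fill
a null subset of $M$, and almost every leaf has only regular plaques.

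Along such a leaf the maps $g$ are differentiable. By the chain rule, the frames
of two overlapping plaques satisfy $P(z)v=P'(z')Dg(a)v$ in $\N$. It is therefore
enough to have $Dg(a)=I$ for every composition $g$ of transition maps along a
closed chain of plaques of $L$. Now $a$ is a fixed point of such a $g$, and
$Dg(a)=I$ if $a$ is a density point of the fixed point set. The remaining fixed
points form a null set, and there are only countably many compositions.
\end{proof}

We call such leaves {\sl typical}. On a typical leaf, parallel transport between
two fibers of $\N$ is a well defined $\R$-linear isomorphism.

At a point $x=\Phi(z,a)$ of a regular plaque, we identify $T_xL$ with $\C^k$ and
define the {\sl twist} $\tau_x(\xi)\colon\N_x\to\N_x$, for $\xi\in T_xL$, as the
antilinear part of $(\partial_\xi P)(z)P(z)^{-1}$. Differentiating
$X\circ\Phi=\partial h/\partial z$ in $a$ gives $\tau_x(\xi)=\bar\partial_w(X\xi)$.
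For smooth foliations this is, up to sign, the Bedford--Burns tensor. We compare
it with the Carath\'eodory metric
\[
\Car_L(x;\xi)=\sup\{|df_x(\xi)| : f\in\mathcal O(L),\ |f|<1,\ f(x)=0\}.
\]

\begin{Prop}\label{siegel}
Let $L$ be a typical leaf, and let $\sigma$ be a parallel real $2$-form on the
fibers of $\N$ which is a positive definite $(1,1)$-form at a point $x\in L$. If
$p>1$, assume also that $\sigma$ has type $(1,1)$ on a subset of $L$ of positive
measure. Then, in the operator norm defined by $\sigma$,
\begin{equation}\label{schwarz}
\|\tau_x(\xi)\|\le\Car_L(x;\xi)\qquad\text{for all }\xi\in T_xL .
\end{equation}
If $L$ is Liouville, parallel transport along $L$ is complex linear.
\end{Prop}

\begin{proof}
Identify $\N_x$ with $\C^p$ by a unitary basis. Write the transport from $x$ to
$y\in L$ as
\[
v\mapsto\alpha(y)v+\beta(y)\bar v .
\]
Then $\alpha$ and $\beta$ are holomorphic sections of ${\rm Hom}(\C^p,\N)$ over $L$.
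Represent the $\R$-linear form $v\mapsto bv+b'\bar v$ by the pair of row vectors
$(b,b')\in\C^{2p}$. The complex linear forms on $\N_y$ pull back to the subspace
\[
F_y=\{(\lambda\alpha(y),\lambda\beta(y)) : \lambda\in\N_y^*\},
\qquad F_y\oplus\overline{F_y}=\C^{2p},
\]
where the conjugate of $(b,b')$ is $(\bar b',\bar b)$. Up to a constant, the
bilinear form dual to $\sigma_x$ is
$\langle(b,b'),(d,d')\rangle=b\cdot d'-b'\cdot d$. The form $\sigma_y$ has type
$(1,1)$ exactly when $F_y$ is isotropic for this pairing. This is automatic if
$p=1$. In general it is a holomorphic condition on $y$, so by hypothesis it holds
on all of $L$.

Consider the Hermitian form
$\langle(b,b'),\overline{(b,b')}\rangle=|b|^2-|b'|^2$ on $F_y$. A vector in its
kernel pairs to zero with both $\overline{F_y}$ and $F_y$, hence is zero. So the
form is nondegenerate for every $y$. It is positive at $y=x$, where $\beta=0$, and
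therefore everywhere on the connected manifold $L$. Thus
$|\lambda\beta|<|\lambda\alpha|$ for $\lambda\neq0$. Consequently $\alpha$ is
invertible, and
\[
\Pi=\alpha^{-1}\beta
\]
is a holomorphic matrix function on $L$ with $\|\Pi\|<1$ and $\Pi(x)=0$.

Since $\tau_x(\xi)v=d\Pi_x(\xi)\bar v$, we obtain \eqref{schwarz} by considering
the functions $e^{\rm t}\,\Pi\,e'$ for unit vectors $e,e'$. If $L$ is Liouville,
then $\Pi\equiv0$, that is, $\beta\equiv0$.
\end{proof}

\begin{Lem}\label{weyl}
If parallel transport is complex linear along almost every leaf, then $\F$ is
holomorphic.
\end{Lem}

\begin{proof}
For each $z$ we have $\bar\partial h_z=0$ almost everywhere. As
$h_z\in W^{1,2}_{\rm loc}$, it is holomorphic by Weyl's lemma. So $\Phi$ is a
separately holomorphic homeomorphism, hence biholomorphic, and $X$ is holomorphic.
\end{proof}

\section{Codimension 1 foliations with Liouville leaves are holomorphic}

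For hypersurfaces neither a potential nor any transverse regularity is needed.

\begin{Th}\label{one}
Let $\F$ be a continuous complex foliation of codimension $1$. Then
\eqref{schwarz} holds at every point of almost every leaf. If almost every leaf is
Liouville, $\F$ is holomorphic.
\end{Th}

\begin{proof}
Let $x$ be a point of a typical leaf. Choose a positive area form on $\N_x$ and
extend it by parallel transport. Proposition \ref{siegel} applies to this form,
and Lemma \ref{weyl} completes the proof.
\end{proof}

\section{Foliations defined by solutions with bounded Laplacian}

In this section no foliation is given. We denote by $\Lev u(x)(\xi,v)$ the Levi
form of $u$ at $x$, evaluated on the vector $(\xi,v)\in\C^k\times\C^p$.

\begin{Th}\label{regularity}
Let $u$ be plurisubharmonic on an open subset of $\C^k_z\times\C^p_w$, with
$\Delta u\in L^\infty_{\rm loc}$. Suppose that, for some $c>0$,
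\[
(dd^cu)^{p+1}=0\quad\text{and}\quad H:=(u_{w_i\bar w_j})\ge cI
\qquad\text{almost everywhere}.
\]
Then there is a Lipschitz complex foliation of codimension $p$, transverse to the
slices $z={\rm const}$, whose tangent space is the kernel of $dd^cu$ almost
everywhere. The function $u$ is pluriharmonic on its leaves.
\end{Th}

The statement is local. Write $B_R$ for the ball of radius $R$ about the origin.
After translating and rescaling, we may assume that $u$ is defined on $B_{20}$ with
bounded Laplacian. Then $u$ is continuous and its Levi form is bounded. As this
form is nonnegative of rank $p$, we have almost everywhere
\begin{equation}\label{levi}
\Lev u(\xi,v)=H(v-X\xi)\ge c|v-X\xi|^2 ,
\end{equation}
where $H$ is viewed as a Hermitian form and $X$ is a Borel $p\times k$ matrix.
Taking $v=0$ shows that $X$ may be taken bounded. From now on $c$ and $C$ denote
positive constants which may change from line to line.

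Let $\rho$ be a smooth radial mollifier which is positive exactly on $B_1$, and let
a subscript $r$ denote convolution with $\rho_r=r^{-2n}\rho(\cdot/r)$. The bound on
$\Delta u$ and \eqref{levi} give, for {\it every} $x\in B_{10}$ if $r\le2$, and for
{\it every} $x\in\overline B_2$ if $r\le4$,
\begin{equation}\label{key}
\begin{gathered}
0\le u_{4r}(x)-u(x)\le Cr^2,\\
\Lev u_{4r}(x)(\xi,v)\ge c\avg_{y\in B(x,2r)}|v-X(y)\xi|^2 ,
\end{gathered}
\end{equation}
where $\avg$ denotes the mean value. We use \eqref{key} twice: first integrated
over the ambient space, to construct leaves, and then on individual leaves, to
compare them.

Let $e_1,\dots,e_m$, $m=2k$, be the standard real basis of $\C^k$, and put
\[
V_i=(e_i,Xe_i),\qquad \mu=\det H .
\]
We regard the $V_i$ as real vector fields. Note that $c\le\mu\le C$. We write
$V\wedge W=V\otimes W-W\otimes V$, with the divergence acting on the first factor.

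\begin{Lem}\label{sobolev}
We have $X\in W^{1,2}(B_5)$, and in the sense of distributions
\begin{equation}\label{div}
\dv(\mu V_i)=0,\qquad \dv(\mu\,V_i\wedge V_j)=0 .
\end{equation}
\end{Lem}

\begin{proof}
The form $(dd^cu)^p$ is closed, being the bounded almost everywhere limit of
$(dd^cu_r)^p$. With $\theta=dw-X\,dz$, it equals
$p!\,\mu\bigwedge_l i\theta_l\wedge\bar\theta_l$. Multiply it by all but one, or
all but two, of the differentials of the real coordinates of $z$. Up to constants,
the results are the contractions of the volume form with $\mu V_i$ and with
$\mu V_i\wedge V_j$. They are closed, which is \eqref{div}.

The form $S=(dd^cu)^p\wedge(dd^c|z|^2)^{k-1}$ is also closed, and
$dd^c\varphi\wedge S$ has density $\mu\sum_i\Lev\varphi(V_i)$, up to a positive
constant. In particular $dd^cu\wedge S=0$. Let $\chi\ge0$ be a test function on
$B_{10}$ which equals $1$ on $B_5$. Integrating by parts (after mollifying $u$) and
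using the first line of \eqref{key},
\[
\int\chi\,dd^cu_{4r}\wedge S=\int(u_{4r}-u)\,dd^c\chi\wedge S\le Cr^2 .
\]
The second line of \eqref{key} now gives
\[
\int_{B_5}\avg_{y\in B(x,2r)}|X(x)-X(y)|^2\,dx\le Cr^2 .
\]
Since $|\nabla X_r(x)|\le Cr^{-1}\avg_{B(x,r)}|X-X(x)|$, the gradients $\nabla X_r$
are bounded in $L^2(B_5)$ as $r\to0$.
\end{proof}

The leaves come from the following weak form of the Frobenius theorem. Its proof
is given at the end of the section.

\begin{Lem}\label{frobenius}
Let $V_1,\dots,V_m$ be bounded Borel vector fields in $W^{1,2}(B_5)$ which satisfy
\eqref{div} for a function $\mu$ with $c\le\mu\le C$. Then there are a cube
$Q=[-\ell,\ell]^m$ and a probability measure $\eta$ on the $C$-Lipschitz maps
$\gamma\colon Q\to\overline B_2$ with the following properties. The point
$\gamma(0)$ is uniformly distributed in $B_1$, the distribution of each $\gamma(t)$
has density at most $C$, and
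\begin{equation}\label{ode}
\int|\gamma(t+se_i)-\gamma(t)-sV_i(\gamma(t))|\,d\eta(\gamma)\le Cs^2
\qquad(t,\ t+se_i\in Q).
\end{equation}
\end{Lem}

By a {\sl null graph} we mean a holomorphic map $w=f(z)$ whose graph lies in
$\overline B_2$ and for which $u(z,f(z))$ is pluriharmonic.

\begin{Lem}\label{graphs}
Through every point $x=(z_0,w_0)\in B_1$ passes a null graph $f$ defined on the
interior of $z_0+Q$. For almost every $x$ it can be chosen with $f'(z_0)=X(x)$.
\end{Lem}

\begin{proof}
Divide \eqref{ode} by $|s|$, integrate in $t$ and let $s\to0$. We find that
$\eta$-almost every $\gamma$ satisfies $\partial\gamma/\partial t_i=V_i\circ\gamma$
almost everywhere on $Q$. So $\gamma(t)=(z_0+t,f(z_0+t))$, where $f$ is Lipschitz
and has the complex linear differential $X\circ\gamma$ almost everywhere. Hence $f$
is holomorphic. Using \eqref{ode} again, at $t=0$, we get $f'(z_0)=X(\gamma(0))$ for
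almost every $\gamma$.

By the bound on the densities,
\[
\int\!\!\int_Q\Delta(u_r\circ\gamma)\,dt\,d\eta
\le C\int_{B_2}\sum_i\Lev u_r(V_i)\longrightarrow0\qquad(r\to0).
\]
So for almost every $\gamma$ the plurisubharmonic function $u\circ\gamma$ is
harmonic, hence pluriharmonic. This proves the lemma for almost every $x$, and
Montel's theorem provides null graphs through the remaining points.
\end{proof}

\begin{Prop}\label{twographs}
If $f$ and $g$ are null graphs defined on the ball of center $z_1$ and radius $R$,
then
\[
|f'(z_1)-g'(z_1)|\le\frac CR\,|f(z_1)-g(z_1)| .
\]
\end{Prop}

\begin{proof}
Restrict $f$ and $g$ to a disk $z=z_1+\zeta\xi$, where $|\xi|=1$ and $|\zeta|<R$.
Let $x(\zeta)$ and $\tilde x(\zeta)$ be the corresponding points of the two graphs,
put $\delta=f-g$, and let primes denote derivatives in $\zeta$. For $0<r\le4$ set
\[
\psi_r=r^{-2}\big[(u_{4r}-u)\circ x+(u_{4r}-u)\circ\tilde x\big].
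\]
Since $u$ is harmonic along both disks, $\psi_r$ is smooth and subharmonic. By
\eqref{key}, $0\le\psi_r\le C$. At points where $|\delta|\le r$, the balls $B(x,2r)$
and $B(\tilde x,2r)$ both contain $B(x,r)$, so \eqref{key} gives
\[
r^2\Delta\psi_r\ge c\avg_{B(x,r)}\big(|f'-X\xi|^2+|g'-X\xi|^2\big)\ge c|\delta'|^2 .
\]
Let $|\zeta_1|\le R/2$ and $s<R/2$. By Jensen's formula, the mass of $\Delta\psi_r$
on $\D(\zeta_1,s)$ is at most $C/\log(R/2s)$. We may assume $\delta\not\equiv0$.
Taking $r=\sup_{\D(\zeta_1,s)}|\delta|$, we obtain
\begin{equation}\label{reverse}
\int_{\D(\zeta_1,s)}|\delta'|^2\le\frac C{\log(R/2s)}\,
\sup_{\D(\zeta_1,s)}|\delta|^2 .
\end{equation}

If $\delta$ had a zero of order $\nu\ge1$ at $\zeta_1$, the quotient of the integral
by the supremum would tend to $\pi\nu$ as $s\to0$, contrary to \eqref{reverse}. So
$\kappa=|\delta'|/|\delta|$ is continuous for $|\zeta|\le R/2$. As in the
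Brody--Zalcman lemma, let $\zeta_1$ be a point of this closed disk where
$(R/2-|\zeta|)\kappa(\zeta)$ attains its maximum $K$.

Suppose $K\ge2$, and put $s=1/\kappa(\zeta_1)$. On $\D(\zeta_1,s)$ we have
$\kappa\le2/s$, and hence $|\delta|\le e^2|\delta(\zeta_1)|$. On the other hand, the
left side of \eqref{reverse} is at least
$\pi s^2|\delta'(\zeta_1)|^2=\pi|\delta(\zeta_1)|^2$. Therefore $\log(R/2s)\le C$,
and $K\le R/2s\le C$. So in every case $\kappa(0)\le2K/R\le C/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
By Lemma \ref{graphs} and Proposition \ref{twographs}, all null graphs through a
point $x\in B_1$ have the same slope $\widetilde X(x)$ there, and $\widetilde X=X$
almost everywhere. Let $f_0,f_1$ be the graphs given by Lemma \ref{graphs} at points
$x_0=(z_0,w_0)$ and $x_1=(z_1,w_1)$ with $|z_1-z_0|\le\ell/2$. By Proposition
\ref{twographs} and Cauchy's estimates,
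\[
|\widetilde X(x_1)-\widetilde X(x_0)|
\le C|f_1(z_1)-f_0(z_1)|+|f_0'(z_1)-f_0'(z_0)|\le C|x_1-x_0| .
\]
Thus $\widetilde X$ defines a Lipschitz distribution with a complex integral
manifold through every point. Let $h(\cdot,a)$ be the null graph through $(0,a)$.
By Gronwall's inequality, $(z,a)\mapsto(z,h(z,a))$ is bi-Lipschitz near the origin,
so it is a flow box. These boxes are compatible by uniqueness for Lipschitz
differential equations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{frobenius}]
{\it Step 1: regularization.} For $0<\varepsilon<1$ define on $B_4$ the smooth,
uniformly bounded fields $V_i^\varepsilon=(\mu V_i)_\varepsilon/\mu_\varepsilon$.
Their flows $\phi_i^s$ preserve $\mu_\varepsilon\,dx$. Choose a rational
$\ell\le1/2$ with $100\,m\ell\max_i\sup|V_i|\le1$. Then all the broken trajectories
used below have length less than $1$. Each composition $W$ of flows that occurs
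satisfies
\begin{equation}\label{compress}
\int_{B_2}F\circ W\le C\int_{B_3}F\qquad(F\ge0),
\end{equation}
with $C$ independent of $\varepsilon$ and of the number of factors.

The difference $D_i=V_i(y)-V_i^\varepsilon(x)$ has mean zero for the weight
$\rho_\varepsilon(x-y)\mu(y)\,dy$. From this and \eqref{div},
\begin{align*}
\mu_\varepsilon\nabla V_i^\varepsilon(x)
&=\int\nabla\rho_\varepsilon(x-y)\otimes D_i\;\mu(y)\,dy,\\
\mu_\varepsilon[V_i^\varepsilon,V_j^\varepsilon](x)
&=\dv\big(\mu_\varepsilon V_i^\varepsilon\wedge V_j^\varepsilon
-(\mu V_i\wedge V_j)_\varepsilon\big)\\
&=-\dv_x\int\rho_\varepsilon(x-y)\,D_i\wedge D_j\;\mu(y)\,dy .
\end{align*}
In the last expression, the terms where the derivative falls on $D_i$ or $D_j$
vanish, again by the mean zero property. Poincar\'e's inequality on
$B(x,\varepsilon)$ now gives
\begin{equation}\label{bracket}
|\nabla V_i^\varepsilon(x)|\le
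C\min\Big(\frac1\varepsilon,\avg_{B(x,\varepsilon)}|\nabla V_i|\Big),
\qquad
\big\|[V_i^\varepsilon,V_j^\varepsilon]\big\|_{L^1(B_4)}\le C\varepsilon .
\end{equation}

We control the flows by maximal functions, as in \cite{CD}. Let $\mathcal M$ be the
Hardy--Littlewood operator and put
$g=C\mathcal M\mathcal M(1_{B_5}\sum_i|\nabla V_i|)$. This function is in $L^2$ and
does not depend on $\varepsilon$. By \eqref{bracket} and the standard pointwise
inequality for Sobolev functions,
\[
|V_i^\varepsilon(x)-V_i^\varepsilon(y)|\le|x-y|\,(g(x)+g(y))\qquad(x,y\in B_3).
\]
Hence
\begin{equation}\label{gronwall}
|\phi_i^sx-\phi_i^sy|\le|x-y|
\exp\Big|\int_0^s\big(g(\phi_i^tx)+g(\phi_i^ty)\big)\,dt\Big| .
\end{equation}

\medskip
{\it Step 2: the flows almost commute.} Fix $i,j$ and $|s|,|s'|\le2\ell$. We claim
that
\begin{equation}\label{commute}
\phi_i^s\phi_j^{s'}-\phi_j^{s'}\phi_i^s\longrightarrow0
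\quad\text{in measure on $B_2$, as }\varepsilon\to0 .
\end{equation}
At level $\nu\ge0$, write $\mathsf a=\phi_i^{s/2^\nu}$,
$\mathsf b=\phi_j^{s'/2^\nu}$ and $d_\nu(x)=|\mathsf{ab}x-\mathsf{ba}x|$. Each word
in the chain
\[
\mathsf{aabb},\quad\mathsf{abab},\quad\mathsf{baab},\quad
\mathsf{baba},\quad\mathsf{bbaa}
\]
is obtained from the previous one by exchanging two adjacent letters. Let
$G_\nu(x)\ge0$ be the sum of the time integrals of $g$ along the five corresponding
broken trajectories starting at $x$. By \eqref{gronwall}, for $\nu\ge1$,
\[
d_{\nu-1}(x)\le e^{G_\nu(x)}\big(d_\nu(\mathsf bx)+d_\nu(\mathsf{ab}x)
+d_\nu(x)+d_\nu(\mathsf ax)\big).
\]
Iterate this up to the level $J$ with $2^{-J}\le\varepsilon<2^{1-J}$. We obtain
lists $\mathcal W_\nu$, each of $4^\nu$ compositions of flows, such that
\begin{equation}\label{tree}
d_0\le\exp\Big(\sum_{\nu=1}^JM_\nu\Big)\sum_{W\in\mathcal W_J}d_J\circ W,
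\qquad M_\nu=\max_{W\in\mathcal W_{\nu-1}}G_\nu\circ W .
\end{equation}

We first estimate the last sum. For times at most $\varepsilon$, the differentials
of the flows are uniformly bounded, by \eqref{bracket}. Let $s_1=2^{-J}s$ and
$s_2=2^{-J}s'$. Differentiate the path
$t'\mapsto\phi_j^{s_2-t'}\phi_i^{s_1}\phi_j^{t'}x$ and use the identity
\[
D\phi_i^{s_1}V_j^\varepsilon(y)-V_j^\varepsilon(\phi_i^{s_1}y)
=-\int_0^{s_1}D\phi_i^{s_1-t}\,[V_i^\varepsilon,V_j^\varepsilon](\phi_i^ty)\,dt .
\]
This gives
\[
d_J(x)\le C\Big|\int_0^{s_2}\!\!\int_0^{s_1}
\big|[V_i^\varepsilon,V_j^\varepsilon]\big|(\phi_i^t\phi_j^{t'}x)\,dt\,dt'\Big| .
\]
By \eqref{compress} and \eqref{bracket},
$\|d_J\circ W\|_{L^1(B_2)}\le C4^{-J}\varepsilon$. So the last sum in \eqref{tree}
has $L^1$ norm at most $C\varepsilon$.

To estimate the exponent, use $g\le\lambda+(g-\lambda)_+$ with $\lambda>0$. The
first term contributes at most $C\lambda2^{-\nu}$ to each $G_\nu\circ W$. By
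\eqref{compress}, the second contributes a function of $L^2$ norm at most
$C2^{-\nu}\|(g-\lambda)_+\|_2$. The maximum of these $4^{\nu-1}$ functions is at
most the square root of the sum of their squares. Therefore
\[
\|M_\nu\|_{L^2(B_2)}\le C\lambda2^{-\nu}+C\|(g-\lambda)_+\|_2 .
\]
Since $\lambda$ is arbitrary, $J^{-1}\sum_{\nu\le J}M_\nu\to0$ in $L^2$ as
$\varepsilon\to0$. So, outside a set whose measure tends to $0$, the two factors in
\eqref{tree} are at most $\varepsilon^{-1/4}$ and $\varepsilon^{1/2}$. This proves
\eqref{commute}.

\medskip
{\it Step 3: passage to the limit.} For $x\in B_1$ and $t\in Q$ put
$\gamma_x^\varepsilon(t)=\phi_1^{t_1}\cdots\phi_m^{t_m}x$. For fixed $t$ and $s$,
\[
\gamma_x^\varepsilon(t+se_i)-\phi_i^s\gamma_x^\varepsilon(t)\longrightarrow0
\]
in measure, and hence in $L^1(B_1)$. Indeed, we move $\phi_i^s$ to the left by
$i-1$ applications of \eqref{commute}. By \eqref{compress}, the inner flows preserve
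convergence in measure. So do the outer ones, because the exponents in
\eqref{gronwall} are bounded in $L^1$. Moreover
\[
|\phi_i^sy-y-sV_i^\varepsilon(y)|\le
C|s|\,\Big|\int_0^s\big(g(\phi_i^{t'}y)+g(y)\big)dt'\Big|,
\]
and $V_i^\varepsilon\to V_i$ in $L^1(B_3)$. With \eqref{compress} it follows that
\[
\limsup_{\varepsilon\to0}\int_{B_1}\big|\gamma_x^\varepsilon(t+se_i)
-\gamma_x^\varepsilon(t)-sV_i(\gamma_x^\varepsilon(t))\big|\,dx\le Cs^2 .
\]

Let $x$ be uniformly distributed in $B_1$. Consider the distribution of
$\gamma_x^\varepsilon$ in the compact space of all maps from the rational points of
$Q$ to $\overline B_2$, and let $\eta$ be a weak limit as $\varepsilon\to0$. Since
$|\phi_i^sy-y|\le C|s|$, almost every map for $\eta$ is $C$-Lipschitz, and so it
extends to $Q$. The density bound \eqref{compress} passes to the limit. So does the
last inequality: if $V_i$ is replaced by a continuous field close to it in $L^1$,
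the density bound makes the error uniformly small. The same approximation extends
\eqref{ode} from rational to all $t$ and $s$.
\end{proof}

\section{Higher codimensional foliations with Liouville leaves}

To apply Proposition \ref{siegel} when $p>1$ we need a parallel $(1,1)$-form. Any
potential supplies one, however singular it is.

\begin{Prop}\label{invariance}
Let $\F$ be Lipschitz, let $u$ be a potential on the image of a flow box $\Phi$,
and let $T_{\rm ac}$ be the absolutely continuous part of $T=dd^cu$. Then
$\Phi^*T_{\rm ac}$ agrees almost everywhere with a $2$-form $\sigma(a)$ which
involves only the variables $a$ and their differentials.
\end{Prop}

\begin{proof}
We work on a relatively compact smaller box, where $\Phi$ is bi-Lipschitz. The
fields $V_i=(e_i,Xe_i)$ are Lipschitz and annihilate $T$. Hence the mollified forms
satisfy
\[
|\iota_{V_i}T_\varepsilon|(x)
=\Big|\int\rho_\varepsilon(x-y)\,\iota_{V_i(x)-V_i(y)}T(dy)\Big|
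\le C\varepsilon\,|T|_\varepsilon(x).
\]
So the forms $\Phi^*T_\varepsilon$ are closed and bounded in $L^1$, and their
components involving $dz$ or $d\bar z$ tend to $0$ in $L^1$. A weak limit $S$ is
closed, has measure coefficients, and involves only the differentials of $a$.
Therefore $S$ is independent of $z$, and so is its absolutely continuous part.

That part is $\Phi^*T_{\rm ac}$. Indeed,
$\Phi^*((T_{\rm ac})_\varepsilon)\to\Phi^*T_{\rm ac}$ in $L^1$. The rest of $S$ is
dominated by a multiple of $(\Phi^{-1})_*|T-T_{\rm ac}|$, which is a singular
measure.
\end{proof}

We can now prove the general result.

\begin{Th}\label{final}
Let $\F$ be a continuous, locally Monge--Amp\`ere complex foliation of codimension
$p$, $1\le p<n$. Assume that either $\F$ is Lipschitz, or the potentials can be
chosen so that $dd^cu$ is essentially bounded and $|(dd^cu)^p|$ is essentially
bounded away from zero. Then \eqref{schwarz} holds at almost every point of $M$,
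for the metric on $\N$ defined by the absolutely continuous part of $dd^cu$. If
almost every leaf is Liouville, $\F$ is holomorphic.
\end{Th}

\begin{proof}
Consider the second case first. In a flow box we have
$\Lev u(\xi,v)=H(v-X\xi)$, where $X$ is the continuous slope of $\F$. Locally $H$ is
bounded above and $\det H$ is bounded below, so $H\ge cI$. By Theorem
\ref{regularity}, $X$ agrees almost everywhere, hence everywhere, with a locally
Lipschitz function. So $\F$ is Lipschitz in both cases.

Choose a countable atlas of flow boxes which carry potentials. In each box, for
almost every $a$, the plaque $\Phi(U\times\{a\})$ lies in a typical leaf $L$, and by
Proposition \ref{invariance}
\[
\sigma(a)=P(z)^*\big(T_{\rm ac}|_{\N_{\Phi(z,a)}}\big)
\qquad\text{for almost every }z .
\]
Thus $\sigma(a)$ extends to a parallel form along $L$ which is a positive definite
$(1,1)$-form at almost every point of the plaque. Proposition \ref{siegel} and
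Lemma \ref{weyl} give the two conclusions.
\end{proof}

Berndtsson (\cite{Be}) showed that regular geodesics of K\"ahler metrics which are
defined for all time come from holomorphic vector fields. Darvas and McCleerey
(\cite{DM}) showed that this fails for general weak geodesics. Since Theorem
\ref{regularity} produces the leaves, we obtain the conclusion for nondegenerate
weak geodesics with bounded Laplacian.

\begin{Cor}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $p$, and let $\varphi$
be a continuous function on $\C\times Y$ which does not depend on $\im z$. Suppose
that $\Omega=\omega+dd^c\varphi\ge0$ has locally bounded coefficients, that
$\Omega^{p+1}=0$, and that the restrictions $\omega_t$ of $\Omega$ to
$\{t\}\times Y$ satisfy $\omega_t\ge c\,\omega$ with $c>0$ locally uniform in
$t\in\R$. Then the $\omega_t$ are the images of $\omega_0$ under the flow of a
holomorphic vector field on $Y$.
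\end{Cor}

\begin{proof}
By Theorem \ref{regularity}, the kernel of $\Omega$ is tangent to a Lipschitz
foliation transverse to the compact fibers $\{z\}\times Y$. Each leaf covers $\C$,
so it is isomorphic to $\C$. By Theorem \ref{final}, the tangent field
$\partial/\partial z+X$ is holomorphic. As $X$ does not depend on $\im z$, it does
not depend on $z$. Finally, $\Omega$ is closed and annihilated by
$\partial/\partial z+X$, so it is invariant under the flow of this field.
\end{proof}

We close with examples which show how far the hypotheses are needed.

\medskip\noindent
{\bf Remark 1.} {\it The Liouville condition and the estimate \eqref{schwarz} are
optimal.} Let $L$ be a connected complex manifold with a nonconstant holomorphic
function $f$, $|f|<1$. Foliate $L\times\C^p$ by the graphs $w=a+f\bar a$,
$a\in\C^p$. Every leaf is biholomorphic to $L$. The function
\[
u=\frac{|w|^2-\re\big(\bar f\sum w_j^2\big)}{1-|f|^2}
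\]
satisfies $\partial u=\sum(\bar a_j\,dw_j-\frac12\bar a_j^2\,df)$. Hence
\[
dd^cu=i\sum da_j\wedge d\bar a_j=\frac i{1-|f|^2}\sum\theta_j\wedge\bar\theta_j,
\qquad\theta_j=dw_j-\bar a_j\,df .
\]
So this is a real analytic Monge--Amp\`ere foliation. Its twist is
$v\mapsto df(\xi)\bar v/(1-|f|^2)$, so it is not holomorphic. Taking $f$ extremal
for $\Car_L(x;\xi)$ gives equality in \eqref{schwarz} at the points over $x$.

\medskip\noindent
{\bf Remark 2.} {\it A dense set of Liouville leaves is not enough.} Let $\Gamma$ be
a torsion free subgroup of finite index in $SL(2,\mathbf Z)$. The universal elliptic
curve over $\{\im z>0\}/\Gamma$ carries the classical Betti foliation, with leaves
$w=a_1z+a_2$, $a\in\R^2$. The leaves with $a\in\mathbf Q^2$ are finite covers of the
base, so they are Liouville, and their union is dense. But $X=\im w/\im z$ is not
holomorphic.

\medskip\noindent
{\bf Remark 3.} {\it The regularity in Theorem \ref{regularity} is optimal.} For
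$|z|<1/2$, let $u=(\re w)^2/(1+\re z)$ where $\re w\ge0$, and $u=(\re w)^2$
elsewhere. This convex function is locally $C^{1,1}$ and satisfies the hypotheses.
Its slope $X=\max(\re w,0)/(1+\re z)$ is not $C^1$.

\medskip\noindent
{\bf Remark 4.} {\it For $p>1$, Theorem \ref{final} fails for H\"older foliations,
even with $C^\infty$ potentials.} Let $K\subset\C$ be the four corner Cantor set
whose $j$-th generation consists of $4^j$ squares of side $2^{-j}/(j+1)$. It has
area zero, and its natural probability measure gives mass $O(r^2\log^2r)$ to disks
of small radius $r$. The Cauchy transform $\varphi$ of this measure is therefore
H\"older continuous of every exponent less than $1$. It is holomorphic off $K$ but
not on $\C$, and $|\varphi^{(j)}|\le j!\,{\rm dist}(\cdot,K)^{-j-1}$. The complex
lines
\[
w_1=a_1,\qquad w_2=a_2+z\varphi(a_1)
\]
form a non-holomorphic foliation of $\C^3$, with slope $X=(0,\varphi(w_1))$.

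Let $\chi(w_1)$ be smooth, positive off $K$, and vanishing to infinite order on $K$.
Put
\[
s=w_2-z\varphi(w_1),\qquad u=\chi^2|s|^2+\Lambda|w_1|^2 .
\]
Then $u$ is $C^\infty$, because $\chi\varphi$ is. Where $w_1\notin K$, the functions
$(z,w_1,s)$ are holomorphic coordinates, $u$ does not depend on $z$, and its Levi
matrix in $(w_1,s)$ has determinant
\[
\chi^2\Big(\Lambda+|s|^2\big((\chi^2)_{w_1\bar w_1}-4|\chi_{w_1}|^2\big)\Big).
\]
On any given ball this is positive for $w_1\notin K$, provided the constant
$\Lambda$ is large. By continuity, $u$ is plurisubharmonic on the ball and $dd^cu$
is annihilated by the tangents to the lines. Its rank is $2$ outside a closed null
set, so the foliation is locally Monge--Amp\`ere. Taking products gives examples for
all $2\le p<n$.

Thus neither the Lipschitz condition in the first case of Theorem \ref{final} nor
the lower bound in the second can be omitted. We do not know whether the upper
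bound on $dd^cu$ in the second case can be dropped when $u$ is uniformly strictly
plurisubharmonic on transversals.

\end{document}
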